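# Surface groups and commutators in a full group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the group of measure-preserving transformations of a standard nonatomic probability space, or any ergodic full group, equipped with the uniform metric. We prove that $\mathrm{Hom}(\pi_1\Sigma,G)$ is contractible for every closed surface $\Sigma$ of negative Euler characteristic. In particular, any two measure-preserving actions of a hyperbolic surface group are joined by a path of actions that is continuous in the uniform topology.

The result comes from a study of the commutator map $G\times G\to G$. We show that this map has a continuous section and that, away from the identity, all its fibres can be contracted simultaneously onto the section. The proof is combinatorial: we cut the orbits of one generator into finite chains and reassemble them into cycles.

**Table of Contents**

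1. Introduction
2. Continuous families in a full group
3. From a partial solution to a solution
4. From a solution to a partial solution
5. Proof of the main theorems
6. Appendix: Sampling and packets

## 1. Introduction

### 1.1 The space of actions

Let $X=[0,1]$ with Lebesgue measure $\mu$, and let $\mathrm{Aut}(X,\mu)$ be the group of measure-preserving bijections of $X$, modulo null sets. It carries the bi-invariant *uniform metric*
$$d(g,g')=\mu\{x: gx\ne g'x\}.$$

**Definition 1.1.** A subgroup $G\subset \mathrm{Aut}(X,\mu)$ is an *ergodic full group* if

(i) it contains every transformation that agrees with an element of $G$ on each piece of some countable measurable partition;

(ii) it has a countable subgroup acting ergodically.

The basic examples are $\mathrm{Aut}(X,\mu)$ itself and the full group of an ergodic measure-preserving equivalence relation with countable classes. We fix such a group $G$ for the whole paper.

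For a countable group $\Gamma$, give $\mathrm{Hom}(\Gamma,G)$ the topology of pointwise convergence with respect to $d$. When $G=\mathrm{Aut}(X,\mu)$, this is the space of all measure-preserving actions of $\Gamma$ in the uniform topology.

Keane [Kea] proved that $\mathrm{Aut}(X,\mu)$ is contractible; see [Da], [KT] for full groups. Hence $\mathrm{Hom}(\Gamma,G)$ is contractible when $\Gamma$ is free. Connectedness for general $\Gamma$ is studied by Kechris in [Kec, §§14–15]. In the weak topology the space of actions is always path connected. In the uniform topology rigidity phenomena appear: if $\Gamma$ has property (T), every conjugacy class of ergodic actions is open and closed among the ergodic actions [Hj], [Kec, §14].

This leaves the problem of deciding which groups have a connected space of actions in the uniform topology. To our knowledge, the answer was not known for any closed hyperbolic surface group.

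### 1.2 Surface groups

Our first main result determines the homotopy type of this space.

**Theorem 1.2.** *Let $\Sigma$ be a closed connected surface, orientable or not, with $\chi(\Sigma)<0$. Then $\mathrm{Hom}(\pi_1\Sigma,G)$ is contractible.*

Write $[a,b]=aba^{-1}b^{-1}$. Every such surface has a handle, so its fundamental group has a presentation
$$\Gamma_h=\langle a,b,x_1,\dots,x_m\mid [a,b]=h(x_1,\dots,x_m)\rangle ,$$
where $h$ is a nonempty product of commutators or of squares. Thus Theorem 1.2 is a special case of the following.

**Theorem 1.3.** *For every nontrivial element $h$ of the free group on $x_1,\dots,x_m$, the space $\mathrm{Hom}(\Gamma_h,G)$ is contractible.*

**Corollary 1.4.** *Any two measure-preserving actions of $\Gamma_h$ on $X$ are joined by a path of actions, continuous in the uniform topology. Moreover, every action is a uniform limit of actions in which $b$ has finite orbits on a set of positive measure. In particular, no free action has an open conjugacy class.*

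There is a finite-dimensional analogue. For a compact connected semisimple Lie group $K$ and an orientable hyperbolic surface, the components of $\mathrm{Hom}(\pi_1\Sigma,K)$ are indexed by $\pi_1K$; see [AB], [Li]. Since $G$ is contractible, Theorem 1.2 is the answer this analogy suggests.

However, the usual deformations of a surface group representation may be unavailable in $G$. To bend along a simple closed curve, one needs a path in the centralizer of its image. The centralizer of an ergodic transformation is discrete for $d$, because the fixed set of each of its elements is invariant.

**Remark.** Lazarovich, Levit and Minsky [LLM] use surgery on branched covers to correct approximate actions of surface groups on finite sets, after adding points. Here the space is fixed, and the issue is to deform exact actions continuously. We do not use their results. ◊

### 1.3 The commutator map

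Let $\kappa:G\times G\to G$ be the map $\kappa(a,b)=[a,b]$. Our second main result is:

**Theorem 1.5.** (1) *The map $\kappa$ has a continuous section $\sigma:G\to G\times G$.*

(2) *On $\kappa^{-1}(G\smallsetminus\{1\})$, the identity is homotopic to $\sigma\circ\kappa$ through maps that preserve $\kappa$. In particular, $\kappa^{-1}(c)$ is contractible for every $c\ne1$.*

Factorizations of individual transformations into commutators and periodic transformations were studied by Ryzhikov [Ry] and Miller [Mi]. What is new in (1) is continuity.

**Remark.** We do not determine the homotopy type of $\kappa^{-1}(1)=\mathrm{Hom}(\mathbb Z^2,G)$. ◊

To prove these theorems, we rewrite $[a,b]=c$ as $aba^{-1}=cb$. Conjugacy of arbitrary transformations is difficult to control. On the other hand, two transformations with finite orbits are conjugate as soon as their cycle lengths have the same distribution. In §3 we show that a suitable partially defined $b$ can be completed, continuously, so that $b$ and $cb$ acquire the same new cycles. Completing the empty map gives $\sigma$.

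In §4 we start with an arbitrary solution and erase it on a set of measure about $p$, in such a way that §3 applies to what is left. As $p$ runs from $0$ to $1$, the completed solution moves from the given one to the canonical one.

## 2. Continuous families in a full group

### 2.1 Finitary rules

All our objects depend on a parameter $z$ in a metrizable space, which is usually omitted from the notation. For each $z$ we work modulo null sets.

A family of measurable functions $\varphi_z$ on $X$ is *continuous* if $\mu\{\varphi_{z'}\ne\varphi_z\}\to0$ as $z'\to z$. Subsets and partially defined maps are regarded as functions. A numerical parameter, such as $p(z)$, is continuous in the ordinary sense.

Let $[[G]]$ be the set of bijections between measurable subsets of $X$ that agree piecewise with elements of $G$. Inverses and composites of continuous families in $[[G]]$ are continuous. Since these maps preserve measure, a collection of finite configurations may be counted by the measure of any set of representatives. We call this number its *density*.

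**Definition 2.1.** Suppose we are given countably many continuous families of functions and of elements of $[[G]]$. A *finitary rule* is a measurable procedure, independent of $z$, of the following kind. It starts at a point $x$, moves by the given maps and their inverses, and reads the given functions and the positions of the points visited. For every $z$ and almost every $x$, it must return a value after finitely many operations.

**Lemma 2.2.** (1) *The output of a finitary rule is a continuous family.*

(2) *Let $A_1,A_2,\dots$ be disjoint continuous families of sets such that $\sum\mu(A_n)$ is continuous. Then the function equal to $n$ on $A_n$, and to $0$ elsewhere, is continuous.*

(3) *Let $0\le w\le w'$ be continuous families of functions. If $\int w'$ is finite and continuous, then so is $\int w$.*

*Proof:* (1) Fix $z$ and $\varepsilon>0$. For some $N$, outside a set of measure $\varepsilon$, the rule stops after $N$ operations involving only the first $N$ families. Each of the finitely many possible readings is a continuous family. So for $z'$ near $z$, the output is unchanged outside a set of measure $2\varepsilon$.

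(2) The tails $\sum_{n>N}\mu(A_n)$ are continuous. For large $N$ they are therefore small on a neighbourhood of a given $z$.

(3) This is dominated convergence, for convergence in measure. □

### 2.2 Four constructions

A map in $[[G]]$ is *periodic* if its domain is a union of finite cycles, whose lengths need not be bounded. Its *cycle type* records, for every $n$, the measure of the union of its $n$-cycles.

By a *graph* we mean a locally finite graph on a continuous family of sets, in which the neighbours of a point are found by a finitary rule. We may also work in a disjoint union of finitely many copies of $X$, regarded as a longer interval.

**Lemma 2.3.** *Each of the following can be obtained by a fixed construction that is continuous in its input.*

(1) *A subset of a given set $A$ with prescribed measure $t\le\mu(A)$.*

(2) *A bijection $A\to B$ in $[[G]]$, when $\mu(A)=\mu(B)$.*

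(3) *A conjugacy in $[[G]]$ between two periodic maps of the same cycle type.*

(4) *A proper colouring of a graph by the natural numbers, and a maximal independent set. If all degrees are at most $\Delta$, this set has at least $1/(\Delta+1)$ of the total measure.*

Part (2) is the exhaustion argument of [Dy], and part (4) is the colouring argument of [KST].

*Proof:* (1) Take $A[t]=A\cap[0,s]$, with $s$ chosen to give measure $t$. Then
$$\mu(A[t]\triangle A'[t'])\le2\mu(A\triangle A')+|t-t'|.$$

(2) Enumerate a countable ergodic subgroup of $G$ as $\gamma_1,\gamma_2,\dots$. Put
$$A_n=\Big(A\smallsetminus\bigcup_{i<n}A_i\Big)\cap \gamma_n^{-1}\Big(B\smallsetminus\bigcup_{i<n}\gamma_iA_i\Big),$$
and use $\gamma_n$ on $A_n$. The unused parts of $A$ and $B$ have equal measure, and no translate of the first meets the second. By ergodicity they are null. Continuity follows from Lemma 2.2(2).

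(3) For each $n$, match the least points of the $n$-cycles using (2), and extend equivariantly. This is a finitary rule.

(4) Enumerate the rational intervals. Colour $x$ by the index of the first interval that contains $x$ and none of its neighbours. Then choose an independent set greedily, in increasing order of colour. The decision at $x$ involves only paths from $x$ along which the colours decrease, so it is finitary. The measure bound follows from maximality. □

We need two further tools, which are proved in §6. In the first, a *class* is a level set of a continuous family of functions with countable range.

**Lemma 2.4 (Sampling).** *Suppose each $x\in A$ is assigned a finite list of distinct points of $\Omega$, and each point of $\Omega$ occurs in finitely many lists. Assume that the list of $x$, and the set of $x$ listing a given point, are found by finitary rules. Partition $A$ into classes on which the list length is constant.*

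*Then, for continuous $p\in[0,1]$, there is a continuous set $I\subset\Omega$ such that, on each class, the events "the $i$-th entry belongs to $I$" are independent and have probability $p$.*

**Lemma 2.5 (Packets).** *Let $A$ and $B$ carry continuous positive integer weights, whose integrals $M_A$ and $M_B$ are finite and continuous. One can continuously form disjoint finite ordered sets, called packets, such that:*

(1) *in each packet, the points from $A$ and the points from $B$ have the same positive total weight;*

(2) *the integral of the weight over the used points is $\min(M_A,M_B)$, in both $A$ and $B$.*

*The points of a packet are obtained from one another by maps in $[[G]]$. In particular, if $M_A\le M_B$, then all of $A$ is used.*

## 3. From a partial solution to a solution

### 3.1 Chains

Let $f\in[[G]]$. By recurrence, almost every orbit of $f$ is a finite cycle, a bi-infinite line, or a *chain*
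$$x_1\to\dots\to x_n,\qquad x_1\notin\operatorname{ran}f,\quad x_n\notin\operatorname{dom}f .$$
The length of this chain is $n$, and we allow $n=1$. Write $U(f)$ for the union of the chains.

**Definition 3.1.** A *partial solution* for $c\in G$ is a pair $\alpha,f\in[[G]]$ such that $\alpha$ is a bijection from $X\smallsetminus U(f)$ to $X\smallsetminus U(cf)$, and $\alpha f=cf\alpha$ on its domain.

**Proposition 3.2.** *Every partial solution $(\alpha,f)$ for $c$ extends to a pair $(a,b)\in G^2$ such that $[a,b]=c$ and $b$ is periodic on $U(f)$. The extension can be chosen as a continuous function of $(c,\alpha,f)$.*

The remainder of this section is devoted to the proof.

Call the orbits of $f$ *red* and those of $cf$ *blue*. The points of $E=X\smallsetminus\operatorname{dom}f$ are *ends*, and the points of $S=X\smallsetminus\operatorname{ran}f$ are *starts*. Each end is the last point of one chain of each colour. We call $s\in S$ the start both of the red chain beginning at $s$ and of the blue chain beginning at $cs$.

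Extending $f$ by $x\mapsto s$ thus joins the chain with end $x$ to the chain with start $s$, in both colours at once.

For $x\in E$, let $\ell(x),\ell'(x)$ be the lengths of the red and blue chains ending at $x$, and let $s(x),s'(x)$ be their starts. The existence of $\alpha$ gives
$$\int_E\ell=\mu(U(f))=\mu(U(cf))=\int_E\ell' .$$
This common value is the *mass* of $f$. The sets $U(f)$ and $U(cf)$ are continuous, because $\alpha$ is.

An extension $f'$ of $f$ is *admissible* if:

- all $f'$-orbits in $U(f)$, and all $cf'$-orbits in $U(cf)$, are finite;
- the new red cycles have the same cycle type as the new blue cycles.

For a continuous admissible extension, $U(f')$ and $U(cf')$ again have equal measure, and they are continuous by Lemma 2.2(1). These are the only properties of $f$ used in the next two lemmas, so the lemmas can be iterated. All the weights below have continuous integrals, by Lemma 2.2(3).

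### 3.2 Closing the chains

Call an end $x$ a *twin* if $s(x)=s'(x)$.

**Lemma 3.3.** *There is a continuous admissible extension of $f$ without twins.*

*Proof:* For every twin with $\ell(x)=\ell'(x)$, set $f(x)=s(x)$. This closes one cycle of each colour, and their lengths agree.

Next apply Lemma 2.5 to the twins with $\ell>\ell'$ and the twins with $\ell<\ell'$, both weighted by $|\ell-\ell'|$. For a packet $x_1,\dots,x_n$, set $f(x_i)=s(x_{i+1})$, with indices modulo $n$. This closes a red and a blue cycle of the same length, since $\sum(\ell(x_i)-\ell'(x_i))=0$.

On the remaining twins, $\ell-\ell'$ has constant sign. Hence
$$\int_{\rm twins}|\ell-\ell'|=\Big|\int_{\text{non-twins}}(\ell-\ell')\Big|\le\int_{\text{non-twins}}(\ell+\ell').$$
Apply Lemma 2.5 again, with weight $|\ell-\ell'|$ on the twins and $\ell+\ell'$ on the other ends. All twins are used. In a packet with twins $x_1,\dots,x_n$, let $x_0$ be the first non-twin, and set $f(x_i)=s(x_{i+1})$ for $0\le i<n$.

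This prolongs the two chains ending at $x_0$ and closes no cycle. Their starts remain distinct, so no twins are left. □

**Lemma 3.4.** *If $f$ has no twins and has mass $M$, it has a continuous admissible extension of mass at most $15M/16$.*

*Proof:* Form the graph whose vertices are the chains of both colours, represented by their ends in two copies of $X$. Join two chains if they share an end or a start. Since there are no twins, every chain has two distinct neighbours.

Assign to each chain the list consisting of itself and the at most four other chains within distance two. Apply Lemma 2.4 with $p=1/5$, using classes that record the colour and length of the chain. Let $\mathcal I$ consist of the sampled chains having no other sampled chain within distance two.

In each colour, $\mathcal I$ has total length at least $\frac15(\frac45)^4M\ge M/16$. Form packets from its red and blue members, weighted by length. In each packet, join the red chains into one red cycle and the blue chains into one blue cycle. These instructions are compatible, because no two members of $\mathcal I$ share an extremity. The two cycles have equal length.

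It remains to examine each new arrow in the other colour. There it joins two chains outside $\mathcal I$. A chain outside $\mathcal I$ has at most one neighbour in $\mathcal I$, so at most one of its extremities is used. Thus the two chains being joined are distinct, and their union is again a chain. The extension is admissible, and it reduces the mass by at least $M/16$. □

**Proof of Proposition 3.2.** Apply Lemmas 3.3 and 3.4 alternately. We obtain continuous extensions $f=f_0\subset f_1\subset\cdots$, where $f_n$ has mass at most $(15/16)^n$. Every end belongs to a chain, so the union $b$ of the $f_n$ is defined almost everywhere, and $d(b,f_n)\le(15/16)^n$. Hence $b$ is a continuous family in $G$.

Almost every point of $U(f)$ eventually lies on a red cycle, and almost every point of $U(cf)$ on a blue cycle. Thus $b|_{U(f)}$ and $cb|_{U(cf)}$ are periodic and have the same cycle type. Extend $\alpha$ by the conjugacy given by Lemma 2.3(3). The resulting $a\in G$ satisfies $aba^{-1}=cb$. □

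**Corollary 3.5.** *The map $\kappa$ has a continuous section $\sigma$.*

*Proof:* The pair of empty maps is a partial solution for every $c$. Let $\sigma(c)$ be its extension. □

## 4. From a solution to a partial solution

Write $\operatorname{supp}g$ for the set of points moved by $g$. In this section we prove the following statement, which allows a small change of the commutator as well as of the solution.

**Proposition 4.1.** *Let $a,b,g_1,\dots,g_k$ be continuous families in $G$, and put $c=[a,b]$. Let $P$ be a continuous family of sets, and let $p,\lambda\in(0,1]$ be continuous. Then there is a continuous family of sets $W$ with the following properties.*

(1) $\mu\{x\in P: g_ix\in W\text{ for all }i\}\ge p^{24k}\mu(P)$.

(2) *Suppose that $e\in G$ is continuous and satisfies*
$$\operatorname{supp}e\subset W,\qquad \mu(W\cap\operatorname{supp}(ce))\ge\lambda .$$
*Then there are continuous $\tilde a,\tilde b\in G$ with*
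$$[\tilde a,\tilde b]=ce,\qquad d(a,\tilde a)\le3p,\qquad d(b,\tilde b)\le3p .$$
*The finite orbits of $\tilde b$ have total measure at least $p$. Wherever $p=1$, we have $(\tilde a,\tilde b)=\sigma(ce)$.*

Throughout the proof we put
$$\delta=\lambda p/130,\qquad L=\delta^{-2}.$$

### 4.1 Columns

Join $x$ to $b^jx$ whenever these points are distinct, $j\ge1$, and $j+x<L+1$. The term $x\in[0,1]$ makes this graph continuous in the real number $L$. Choose a maximal independent set, and call its points *markers*.

A *column* is a $b$-interval running from a marker to the point just before the next marker. The columns partition $X$ and have length at most $3L$. A column is *closed* if it is a whole cycle of $b$, and *open* otherwise. Open columns have length at least $L$.

Each column $C$ gives a *red block* $C$ and a *blue block* $aC$. We call the blocks open or closed according to $C$.

Form a graph with one vertex for each closed block and one vertex for each pair $\{C,aC\}$ of open blocks. Join each closed block to the vertex of the block of the opposite colour containing its least point. This graph is locally finite. Choose a maximal matching, by applying Lemma 2.3(4) to the edges.

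If a closed block is unmatched, the vertex to which we joined it is matched, by maximality. Attach the block to that matched pair. Leave unmatched open vertices alone. This partitions the vertices into finite *clusters*, with the following property:

> Every closed block meets a block of the opposite colour in its own cluster.

We shall select some clusters. Let $V_0$ be the union of their red blocks, and $V_0'$ the union of their blue blocks. Define
$$Q=\{x: x,\ b^{-1}x,\ (cb)^{-1}x\in V_0\cap V_0'\},$$
$$W=\{x: c^jx\in Q\text{ for }j=-1,0,1,2\}.$$
The condition $x\in W$ requires the selection of at most $24$ specified clusters.

Select the clusters by Lemma 2.4, with probability $p$, using two kinds of lists. The first consists of a single cluster, with a class recording the lengths, colours and kinds of its blocks. The second, for $x\in P$, consists of the clusters needed to ensure that all $g_ix$ belong to $W$.

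The second kind gives Proposition 4.1(1). The first gives $\mu(V_0)=\mu(V_0')=p$. It also shows that, for each $n$, the selected closed blocks of length $n$ have the same measure in the two colours.

Consequently, $V_0$ and $V^*=a^{-1}V_0'$ contain the same open columns, and $b$ has the same cycle type on $V_0\smallsetminus V^*$ as on $V^*\smallsetminus V_0$. By Lemma 2.3(3), there is a continuous involution $\tau$, commuting with $b$, that exchanges these two sets and fixes everything else.

**We replace $a$ by $a\tau$.** This changes $a$ only on $V_0\cup V^*$, and it leaves $c$ unchanged. We now have:

$$aV_0=V_0',\quad\text{and}\quad C\cap aV_0\ne\varnothing,\ \ aC\cap V_0\ne\varnothing\ \text{ for every closed column }C\subset V_0. \tag{4.2}$$

We make one more enlargement, which is needed for continuity. Apply the column construction to $a$, with $3L/\delta$ in place of $L$. The markers of the open $a$-columns meet every infinite $a$-orbit, and they have measure at most $\delta/(3L)$. Add to $V_0$ all $b$-columns containing such a marker, and call the result $V$. Then

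$$\mu(V\smallsetminus V_0)\le\delta,\qquad V\text{ meets every infinite }a\text{-orbit}. \tag{4.3}$$

### 4.2 Cuts and gaps

For $y\in V$, let $r(y)$ be its first return time to $V$ under $a$, and put
$$I(y)=\{ay,\dots,a^{r(y)}y\}.$$
These sets are disjoint, so $\int_V r\le1$. For $x\in V$, let $x^-$ be the previous point of its $a$-orbit in $V$, and put $\rho(x)=r(x)+r(x^-)$. Then $\int_V\rho\le2$.

In an open column of length $n$, call the first $\lceil\sqrt n\rceil$ points and the last $\lceil\sqrt n\rceil$ points its two *margins*. All margins together have measure at most $4\delta$.

In each margin of each open column in $V$, choose the first point minimizing $\rho$. Let $D$ be the set of chosen points. A margin has at least $1/\delta$ points, so
$$\int_D\rho\le2\delta\int_V\rho\le4\delta .$$
Define
$$Y=(V\cap aV)\cup\bigcup_{x\in D}\big(I(x)\cup I(x^-)\big),\qquad Y^*=a^{-1}Y .$$

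**Lemma 4.4.** *The set $Y$ is continuous. Moreover:*

(1) $D\subset Y\cap Y^*$;

(2) $Y\smallsetminus V=Y^*\smallsetminus V$, *and this set has measure at most $4\delta$;*

(3) *every closed column in $V_0$ meets both $Y$ and $Y^*$.*

*Proof:* To decide whether a point lies in $Y$, follow its $a$-orbit backwards until it reaches $V$ or closes up. This terminates almost everywhere, by (4.3) and recurrence. So membership in $Y$ is finitary.

(1) If $x\in D$, then $x\in I(x^-)$ and $ax\in I(x)$.

(2) For $u\notin V$, the conditions $u\in I(y)$ and $au\in I(y)$ are equivalent. Also, neither $u$ nor $au$ belongs to $V\cap aV$. The measure bound follows from the estimate for $\int_D\rho$.

(3) This follows from (4.2). □

Let $f$ be the restriction of $b$ to $X\smallsetminus Y$. Its red orbits are obtained by cutting the $b$-orbits after the points of $Y$. Since $cb=aba^{-1}$, its blue orbits are obtained by cutting the $b$-orbits after the points of $Y^*$ and then applying $a$.

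Call a $b$-orbit *untouched* if it avoids $V\cup Y$. By Lemma 4.4(2), it also avoids $Y^*$. So it is a red orbit, and its image under $a$ is a blue orbit.

Every other $b$-orbit meets both $Y$ and $Y^*$, with the possible exception of closed columns in $V\smallsetminus V_0$. Hence all the remaining red and blue orbits are chains, apart from some *exceptional cycles*. These lie in $V\smallsetminus V_0$ or its image under $a$, and have measure at most $\delta$ in each colour.

On the $b$-orbits that meet $V\cup Y$, delete $V$ and cut after every point of $Y\smallsetminus V$. Call the resulting finite intervals *gaps*.

**Lemma 4.5.** *Each gap $J$ is contained in a red chain $R_J$, and $aJ$ is contained in a blue chain $B_J$. Distinct gaps give distinct chains in each colour. The gaps have density at most $5\delta$, and*
$$\int_{\rm gaps}\big|\,|R_J|-|B_J|\,\big|\le4\delta .$$

*Proof:* The last point of a gap either lies in $Y\smallsetminus V$ or immediately precedes an open column. So the density is at most $4\delta+1/L\le5\delta$.

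On each side of $J$, there is either a cut common to $Y$ and $Y^*$, or an open column in $V$. In the second case, the adjacent margin contains a common cut, by Lemma 4.4(1). Thus both $R_J$ and $a^{-1}B_J$ consist of $J$ and parts of its adjacent margins. Neither reaches another gap.

Their difference in length is at most the total length of these margins. Each margin is adjacent to at most one gap, which gives the estimate. □

We call the chains $R_J$ and $B_J$ *rigid*. To keep $a$ unchanged outside $V$, we shall close each such pair into cycles of equal length.

### 4.3 Closing the rigid chains

Now let $e$ be as in Proposition 4.1(2), and put $\tilde c=ce$.

Every point of $Q$ lies outside $\operatorname{dom}f$, $\operatorname{ran}f$ and $\operatorname{ran}(cf)$. It is therefore a one-point chain in both colours. Neither chain is rigid, since $Q\subset V\cap aV$. Also $\operatorname{supp}e\subset W\subset Q$, so
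$$\tilde cf=cf .$$
Thus the blue orbits are unchanged. From now on, their starts are defined using $\tilde c$.

Since $e$ preserves $W$ and fixes its complement, we have
$$\tilde c^{\,j}W\subset c^{-1}W\cup W\cup cW\cup c^2W\subset Q,\qquad j=-1,0,1,2. \tag{4.6}$$

On $W\cap\operatorname{supp}\tilde c$, join distinct points that differ by $\tilde c^{\pm1}$ or $\tilde c^{\pm2}$. Let $T$ be a maximal independent set. Then $\mu(T)\ge\lambda/5$, and the sets
$$N(t)=\{\tilde c^{-1}t,\ t,\ \tilde ct\},\qquad t\in T,$$
are pairwise disjoint. We have $\tilde c^{\pm1}t\ne t$, although $\tilde ct$ may equal $\tilde c^{-1}t$.

Let $E_0$ and $S_0$ be the sets of ends and starts of rigid chains. Each has measure at most $10\delta$. By (4.6), if $y\in N(t)$, then $y,\tilde cy\in Q$. Hence $N(t)$ is disjoint from $E_0\cup S_0$.

**Lemma 4.7.** *There is a continuous extension $f^+$ of $f$ with the following properties, where blue orbits are now those of $\tilde cf^+$.*

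(1) *For each gap $J$, the chains $R_J$ and $B_J$ lie on cycles of the same length. Each of these cycles contains just one rigid chain.*

(2) *Each exceptional cycle is paired with a new cycle of the opposite colour and the same length.*

(3) *No other cycle, and no new infinite orbit, is created.*

*Proof:* By a red arrow $y\to y'$ we mean the instruction $f^+y=y'$. By a blue arrow we mean $\tilde cf^+y=y'$. We add the following arrows, using auxiliary points that are all distinct points of $T$.

(a) For $x\in E_0$, add a red arrow $x\to u_x$. For $s\in S_0$, add a red arrow $v_s\to s$.

(b) If $R_J$ has end $x$ and start $s$, add a red path
$$u_x\to q_1\to\dots\to q_n\to v_s,\qquad n=\max(0,|B_J|-|R_J|).$$

(c) If $B_J$ has end $x'$ and start $s'$, add a blue path
$$\tilde cu_{x'}\to r_1\to\dots\to r_{n'}\to v_{s'},\qquad n'=\max(0,|R_J|-|B_J|).$$

(d) For each exceptional cycle, build a cycle of the opposite colour and the same length on auxiliary points. Its points are denoted by $q$ if it is red, and by $r$ if it is blue.

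The total measure of auxiliary points required is at most
$$20\delta+4\delta+2\delta=26\delta\le\lambda/5\le\mu(T).$$
They can be assigned continuously. Indeed, the requests are indexed by $E_0$, $S_0$, the points of the exceptional cycles, and the sets of gaps with $n\ge j$ or $n'\ge j$. Represent a gap by its last point; then all these sets are continuous. Since $n,n'\le6L$, locally in $z$ only finitely many are nonempty. Cut pieces of the required measures from $T$ and apply Lemma 2.3(2).

We check that the instructions define a partial bijection. The new points of the domain of $f^+$ lie in $E_0$, lie in $T$, or have the form $\tilde cu$. The new points of its range lie in $S_0$, have one of the forms $u,v,q$, or have one of the forms $\tilde c^{-1}v,\tilde c^{-1}r$. They are ends and starts of $f$, respectively. None is used twice in the same role, because the sets $N(t)$ are disjoint, they avoid $E_0\cup S_0$, and $\tilde c^{\pm1}t\ne t$.

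The red cycle through $R_J$ has length $|R_J|+2+n$. In blue, the arrows of (a) are $x\to\tilde cu_x$ and $v_s\to\tilde cs$. Thus the blue cycle through $B_J$ has length $|B_J|+2+n'$. These lengths agree. This proves (1), and (d) gives (2).

To prove (3), consider the remaining effects of the arrows.

- In either colour, an arrow of (a) that is not on one of the cycles in (1) adds a single point to a non-rigid chain. No further arrow of that colour is attached to the added point.
- A red arrow $y\to y'$ from (b) or (d) induces the blue arrow $y\to\tilde cy'$. Here $y$ has the form $u$ or $q$, so $\tilde c^{-1}y\notin\operatorname{ran}f^+$. Also $y'$ has the form $q$ or $v$, so $\tilde cy'\notin\operatorname{dom}f^+$. The result is a blue chain of length two.
- A blue arrow $y\to y'$ from (c) or (d) induces the red arrow $y\to\tilde c^{-1}y'$. Here $y$ has the form $\tilde cu$ or $r$, so $y\notin\operatorname{ran}f^+$. Also $y'$ has the form $r$ or $v$, so $\tilde c^{-1}y'\notin\operatorname{dom}f^+$. The result is a red chain of length two.

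This accounts for every new arrow in both colours. □

**Proof of Proposition 4.1(2).** Define $\alpha$ as follows. On untouched orbits, let $\alpha=a$. On the red cycle containing $R_J$, use the unique conjugacy to the blue cycle containing $B_J$ that agrees with $a$ on $J$. On the cycles paired in Lemma 4.7(2), use the conjugacy matching least points.

By Lemma 4.7, $(\alpha,f^+)$ is a partial solution for $\tilde c$. The map $\alpha$ equals $a$ on $X\smallsetminus V$. Every point of $V$ has a finite $f^+$-orbit, so on $V$ the map $\alpha$, including its domain, is given by a finitary rule. Hence $\alpha$ is continuous.

Let $(\tilde a,\tilde b)$ be the extension given by Proposition 3.2. The map $\tilde a$ differs from the original $a$ only on $V\cup V^*$, which has measure at most $2p+\delta\le3p$. The map $\tilde b$ differs from $b$ only on $Y$, which has measure at most $p+5\delta\le3p$. Every point of $V$ has a finite $\tilde b$-orbit, and $\mu(V)\ge p$.

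Finally, if $p=1$, then $V_0=V=Y=X$. There are no gaps and no exceptional cycles, so $\alpha$ and $f^+$ are empty. Therefore $(\tilde a,\tilde b)=\sigma(ce)$. □

## 5. Proof of the main theorems

### 5.1 The fibres of the commutator map

**Proof of Theorem 1.5.** Part (1) is Corollary 3.5.

For (2), take the parameter space $\kappa^{-1}(G\smallsetminus\{1\})\times(0,1]$, with points $(a,b,t)$. Apply Proposition 4.1 with
$$k=1,\quad g_1=1,\quad P=\operatorname{supp}c,\quad p=t,\quad\lambda=t^{24}\mu(P).$$
By part (1) of that proposition, $e=1$ satisfies the hypothesis of part (2). We obtain a continuous family $(\tilde a,\tilde b)$ with commutator $c$, equal to $\sigma(c)$ at $t=1$.

Each coordinate is within $3t$ of the original one. So the family extends continuously to $t=0$ by the identity map. □

### 5.2 The space of actions

Here the commutator may be trivial. We therefore also change the generators $x_i$ on a small set, so that the word $h$ moves enough points of $W$.

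**Proof of Theorem 1.3.** Take the parameter space $\mathrm{Hom}(\Gamma_h,G)\times(0,1]$. Write its points as $(a,b,\mathbf x,t)$, where $\mathbf x=(x_1,\dots,x_m)$ and $c=[a,b]=h(\mathbf x)$.

Let $g_1,\dots,g_k$ be the values at $\mathbf x$ of all reduced words of length at most $|h|$, including the empty word. Apply Proposition 4.1 with
$$P=X,\qquad p=t,\qquad\lambda=t^{24k}.$$
By part (1) and Lemma 2.3(1), there is a continuous set $P_0$ of measure exactly $\lambda$ such that $g_iP_0\subset W$ for all $i$.

Free groups are residually finite, so we can fix a finite quotient $K$ of the free group in which $h$ is nontrivial. Divide $P_0$ into $|K|$ equal parts and identify them by Lemma 2.3. This gives a continuous family of free actions of $K$ on $P_0$.

Define $x_i'$ on $P_0$ by this action. On $X\smallsetminus P_0$, let $x_i'$ be the first return map of $x_i$, as in Keane's contraction [Kea]. The tuple $\mathbf x'$ is continuous, and
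$$d(x_i,x_i')\le2\lambda\le2t .$$

Put $e=c^{-1}h(\mathbf x')$. If $y\notin W$, then the path from $y$ spelling the word $h(\mathbf x)$ avoids $P_0$. Hence $h(\mathbf x')y=h(\mathbf x)y$, and so $\operatorname{supp}e\subset W$. Moreover, $ce=h(\mathbf x')$ moves every point of $P_0\subset W$. Thus Proposition 4.1(2) applies, and it gives continuous $\tilde a,\tilde b$ with
$$[\tilde a,\tilde b]=h(\mathbf x').$$

We have constructed a continuous map
$$\mathrm{Hom}(\Gamma_h,G)\times(0,1]\longrightarrow\mathrm{Hom}(\Gamma_h,G),\qquad (a,b,\mathbf x,t)\longmapsto(\tilde a,\tilde b,\mathbf x').$$
It moves each generator by at most $3t$, so it extends continuously to $t=0$ by the identity.

At $t=1$ we have $P_0=X$. The tuple $\mathbf x'$ is then independent of the original action, and so is $(\tilde a,\tilde b)=\sigma(h(\mathbf x'))$. The homotopy therefore ends at a constant map. □

This proves Theorem 1.2 as well. For every $t>0$, the transformation $\tilde b$ has finite orbits on a set of measure at least $t$. Corollary 1.4 follows.

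## 6. Appendix: Sampling and packets

**Proof of Lemma 2.4.** Join two points of $\Omega$ if they occur in a common list, and colour this graph by Lemma 2.3(4). Refine the classes of $A$ so that the colours of the entries are constant on each class. The entries of any one list have distinct colours.

We construct $I$ one colour at a time. Suppose it has been defined on the colours less than $n$. The *state* of $x\in A$ consists of its class, together with the record of which of its entries of colour less than $n$ belong to $I$.

For a point $\omega$ of colour $n$ and a state $\xi$, let $N_\xi(\omega)$ be the number of points in state $\xi$ whose list contains $\omega$. The vector $(N_\xi(\omega))_\xi$ is finitely supported, so it has countably many possible values. From each of its level sets, put the proportion $p$ into $I$, using Lemma 2.3(1).

Consider a state $\xi$ whose lists have an entry of colour $n$. Its measure is $\int N_\xi$. The measure of its part for which that entry belongs to $I$ is
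$$\int_I N_\xi=p\int N_\xi .$$
So each entry is selected with conditional probability $p$, given the class and the earlier selections. This proves independence.

Each stage is continuous. Since the colour of a point determines the stage at which it is decided, $I$ is continuous by Lemma 2.2(1). □

**Proof of Lemma 2.5.** Let $A_i$ and $B_j$ be the sets of points of weights $i$ and $j$. Put
$$M=\max(M_A,M_B),\qquad t_{ij}=\mu(A_i)\mu(B_j)/M,$$
with $t_{ij}=0$ when $M=0$. These numbers are continuous, including where $M=0$, since $t_{ij}\le\mu(A_i)$.

For each pair $(i,j)$, cut $j$ pieces of measure $t_{ij}$ from $A_i$, and $i$ such pieces from $B_j$. This is possible because
$$\sum_j j\,t_{ij}=\mu(A_i)\frac{M_B}{M},\qquad \sum_i i\,t_{ij}=\mu(B_j)\frac{M_A}{M}.$$
Identify these $i+j$ pieces by Lemma 2.3(2). A packet consists of corresponding points, one from each piece. It has $j$ points of weight $i$ and $i$ points of weight $j$, which proves (1).

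On either side, the total weight used is
$$\sum_{i,j}ij\,t_{ij}=M_AM_B/M=\min(M_A,M_B),$$
which proves (2).

Each piece and each identification is continuous. The used parts of $A$ and $B$ have measures $\mu(A)M_B/M$ and $\mu(B)M_A/M$. These are continuous as well, with value $0$ where $M=0$. Lemma 2.2(2) now gives continuity of the packets. □
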